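\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Non-compact growth spectra of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth spectrum of a finitely generated group is the set of exponential growth rates of its subgroups. It is a closed interval for free groups and surface groups, and it has a gap below its maximum for hyperbolic groups with property (T). We show that the growth spectrum of a hyperbolic group need not be closed. More precisely, we construct a torsion-free hyperbolic group whose spectrum, for every finite generating set, is homeomorphic to $\mathbb{Q}$ near its maximum. In a second example the spectrum has, for every finite generating set, infinitely many isolated points. The method adapts Jurga's construction of a self-affine iterated function system with non-compact dimension spectrum.
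\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-elementary hyperbolic group, let $S$ be a finite symmetric generating set and let $|g|$ denote word length with respect to $S$. The \emph{growth rate} of a non-empty subset $H \subset G$ is
$$\omega(H):=\limsup_{n \to \infty} \frac1n \log \#\{h \in H : |h| \leq n\}.$$
We write $\omega_G=\omega(G)$. The \emph{growth spectrum} of $(G,S)$ is
$$\Spec(G,S):=\{\omega(H) : H \textnormal{ is a subgroup of } G\} \subset [0,\omega_G].$$
By work of Bishop and Jones \cite{bj} and Paulin \cite{paulin}, the growth rate of a subgroup is a fixed multiple of the Hausdorff dimension of its conical limit set in a visual metric on $\partial G$. The growth spectrum is therefore the counterpart for groups of the dimension spectrum of an iterated function system (IFS).

For a free group with a free basis, Louvaris, Wise and Yehuda proved that the growth rates of finitely generated subgroups are dense in $[0,\omega_G]$; see \cite{lwy} and the alternative proof of Tim\'ar \cite{timar}. The most general result that we know of is due to Coulon, Louvaris, Wise and Yehuda.

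\begin{thm}[\cite{clwy}] \label{clwy}
The growth spectrum of a non-elementary hyperbolic group $G$ contains $[0,\omega_G/2]$. If $G$ is a free group or a surface group then it equals $[0,\omega_G]$.
\end{thm}

At the other end of the spectrum, attention has centred on whether $\omega_G$ is approached by growth rates of subgroups of infinite index. If it is not, $G$ is said to have a \emph{growth gap}. Corlette \cite{corlette} found such a gap for lattices acting on quaternionic hyperbolic space, and Coulon, Dal'Bo and Sambusetti \cite{cds} established one for every hyperbolic group with property (T). Li and Wise \cite{lw} showed that there is no gap for fundamental groups of compact special cube complexes. For hyperbolic groups the existence of a gap does not depend on $S$; see Skenderi and Yehuda \cite{sy}.

These results leave two basic questions which, to our knowledge, have remained open. Is the growth spectrum of a hyperbolic group always closed? If there is no growth gap, is the spectrum at least dense in $[0,\omega_G]$? We answer both negatively, and in a way that does not depend on the generating set.

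\begin{thm} \label{main}
There exists a torsion-free hyperbolic group $G$ with the following property. For every finite symmetric generating set $S$ there is $a<\omega_G$ such that $\Spec(G,S) \cap (a,\omega_G]$ is countable and has no isolated points. In particular this set is homeomorphic to $\mathbb{Q}$, and $\Spec(G,S)$ is not closed.
\end{thm}

\begin{thm} \label{isol}
There exists a torsion-free hyperbolic group $G$ with the following property. For every finite symmetric generating set $S$ there is $a<\omega_G$ such that $\Spec(G,S) \cap (a,\omega_G)$ consists of a strictly increasing sequence converging to $\omega_G$. In particular $G$ has no growth gap, but its spectrum has infinitely many isolated points and is not dense in $[0,\omega_G]$.
\end{thm}

The idea comes from the theory of infinite IFS. Under the usual separation and distortion hypotheses, the dimension spectrum of a conformal IFS is compact and perfect \cite{clu}. Jurga \cite{jurga} showed that both properties can fail for self-affine IFS. Her non-compact example plays two facts against each other. Adding very small maps raises the pressure strictly, but only slightly. However, the pressure is only guaranteed to give the dimension for irreducible subsystems, and a limit of irreducible subsystems can be reducible, so that its dimension drops.

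In our setting the role of irreducibility is played by the condition of containing a finite index subgroup of a fixed subgroup $\Lambda \leq G$ with property (T). A subgroup with no conjugate of this kind has growth rate bounded away from $\omega_G$. In the group of Theorem \ref{main} one can add very long elements to a subgroup, and so raise its growth rate strictly but slightly, provided that one first passes to a deeper finite index subgroup of $\Lambda$. This costs nothing at any finite stage. After infinitely many stages the index is infinite and the growth rate drops.

There are two difficulties in carrying this out. The estimate on the increase in growth rate must be uniform over all the finite index subgroups involved. Also, the value lost in the limit must not be attained by some unrelated subgroup, so we need to classify \emph{all} subgroups of large growth. For this we use the Rips construction of Ollivier and Wise \cite{ow} to transfer the problem to a finitely presented group, which we build from matrix groups so that it has very few subgroups of the relevant kind.

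Section 2 collects the results that we need on growth and on finite presentations. Section 3 contains the estimates on growth rates. In Section 4 we construct the two groups and describe the top of their spectra, and in Section 5 we deduce Theorems \ref{main} and \ref{isol}.

\section{Preliminaries}

\subsection{Growth rates and Schreier graphs}

Let $H \leq G$ and $s>0$. The series $\sum_{h \in H} e^{-s|h|}$ converges if $s>\omega(H)$ and diverges if $s<\omega(H)$. The growth rate is unchanged by conjugation and by passing to a subgroup of finite index.

We regard $H\backslash G$ as a Schreier graph, with an edge from $x$ to $x\sigma$ for each $\sigma \in S$. If $H'' \leq H$ then the natural map $H''\backslash G \to H\backslash G$ is a covering. Hence taking images or preimages under it commutes with taking $r$-neighbourhoods. Norms of matrices are always operator norms on real $\ell^2$ spaces. On matrices with non-negative entries the norm is monotone in the entries.

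The next lemma is a standard consequence of quasimultiplicativity.

\begin{lma} \label{union}
If $H_1 \leq H_2 \leq \cdots$ are non-elementary subgroups of $G$ with union $H_\infty$, then $\omega(H_d) \to \omega(H_\infty)$ as $d \to \infty$.
\end{lma}

\begin{proof}
There are a finite set $F \subset H_1$ and an integer $c \geq \max_{f \in F}|f|$ such that for all $g,h \in G$ some $f \in F$ satisfies $|gfh| \geq |g|+|h|-c$. Indeed, take high powers of three independent loxodromic elements of $H_1$; at most one has large cancellation with $g$, and at most one with $h$. By hyperbolicity $g$ is then boundedly close to any geodesic from $1$ to $gfh$. So $gfh$ and $|g|$ determine $(g,h)$ up to at most $C$ possibilities, where $C$ is a constant.

For $H \geq H_1$ let $\sigma_H(n)$ and $b_H(n)$ count the elements of $H$ of length exactly $n$ and at most $n$ respectively. We have shown that $\sigma_H(n)b_H(n') \leq C\, b_H(n+n'+c)$. Iterating,
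$$\omega(H) \geq \frac{\log (\sigma_H(n)/C)}{n+c} \qquad \textnormal{for every } n.$$
For fixed $n$ we have $\sigma_{H_d}(n)=\sigma_{H_\infty}(n)$ once $d$ is large. Since $\omega(H_\infty)=\limsup \frac1n \log\sigma_{H_\infty}(n)$, the lemma follows.
\end{proof}

\subsection{Growth and amenability}

Let $K \leq G$ act on the Cayley graph of $(G,S)$. For a non-empty compact subset $\mathcal{C}$ of this graph, let $K_{\mathcal{C}}$ be the set of $\gamma \in K$ for which some geodesic from a point of $\mathcal{C}$ to a point of $\gamma\mathcal{C}$ meets $K\mathcal{C}$ only inside $\mathcal{C} \cup \gamma\mathcal{C}$. The subgroup $K$ is \emph{strongly positively recurrent} if $\omega(K_{\mathcal{C}})<\omega(K)$ for some $\mathcal{C}$. The group $G$ itself has this property, because it acts cocompactly.

A subgroup $H \leq K$ is \emph{co-amenable} in $K$ if the representation of $K$ on $\ell^2(H\backslash K)$ has almost invariant vectors. A \emph{Hilbert lattice} is a real Hilbert space which is also a Banach lattice, and a representation on it is \emph{positive} if it preserves the order. We will use the following results of Coulon, Dougall, Schapira and Tapie. Part (i) is the main theorem of \cite{cdst}. Part (ii) is the cocompact case of their theorem on twisted Poincar\'e series \cite[\S 5]{cdst}.

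\begin{thm}[\cite{cdst}] \label{cdst}
\textup{(i)} If $K \leq G$ is strongly positively recurrent and $H \leq K$, then $\omega(H)=\omega(K)$ if and only if $H$ is co-amenable in $K$.

\textup{(ii)} Let $\rho$ be a positive unitary representation of $G$ on a Hilbert lattice, without almost invariant vectors. Then there is $s<\omega_G$ such that the finite partial sums of $\sum_{g \in G} e^{-s|g|}\rho(g)$ are uniformly bounded in norm.
\end{thm}

\subsection{Finite presentations and property (T)}

We refer to \cite{bhv} for property (T). It passes to quotients, extensions and subgroups of finite index. If $\Lambda$ has property (T), there are a finite set $F_\Lambda \subset \Lambda$ and $\kappa>0$ such that in any unitary representation $\rho$ of $\Lambda$,
\begin{equation} \label{kazhdan}
\max_{\lambda \in F_\Lambda}\|\rho(\lambda)\xi-\xi\| \geq \kappa\|\xi\| \qquad \textnormal{whenever $\xi$ is orthogonal to the invariant vectors.}
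\end{equation}

\begin{thm}[Ollivier and Wise \cite{ow}] \label{rips}
For every finitely presented group $Q$ there are a torsion-free hyperbolic group $G$ and an epimorphism $\pi:G \to Q$ whose kernel is non-trivial and has property \textup{(T)}.
\end{thm}

\begin{thm}[Bridson, Howie, Miller and Short \cite{bhms}] \label{vsp}
A subgroup of a finite direct product of finitely presented groups which surjects onto the product of each pair of factors is finitely presented.
\end{thm}

Rings are associative and unital. For a ring $R$ and a finite set $I$ with $\#I \geq 3$, the Steinberg group $\St_I(R)$ has generators $x_{ij}(r)$, for distinct $i,j \in I$ and $r \in R$. Its relations are $x_{ij}(r)x_{ij}(r')=x_{ij}(r+r')$ and
$$[x_{ij}(r),x_{jk}(r')]=x_{ik}(rr') \quad (i \neq k), \qquad [x_{ij}(r),x_{kl}(r')]=1 \quad (j \neq k,\ i \neq l).$$
It acts on vectors and matrices through the corresponding elementary matrices. We fix $m=8$ throughout, and write $\St_m(R)$ when $I=\{1,\ldots,m\}$.

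If $R$ is finitely generated then $\St_I(R)$ is finitely generated, and it has property (T) by Ershov and Jaikin-Zapirain \cite{ej}. If $R$ is finitely presented then $\St_m(R)$ is finitely presented, by Krsti\'c and McCool \cite{km}.

\begin{lma} \label{ideal}
Every finite index subgroup of $\St_m(R)$ contains all $x_{ij}(r)$ with $r \in \mathfrak{a}$, for some two-sided ideal $\mathfrak{a}$ of finite index in $R$.
\end{lma}

\begin{proof}
We may assume that the subgroup is normal. Let $\mathfrak{a}$ be the set of $r$ for which it contains $x_{ij}(r)$ for all $i \neq j$. This is an additive subgroup of finite index, and it is an ideal by the commutator relations.
\end{proof}

\begin{lma} \label{fp}
Let $R_1,R_2$ be finitely presented rings and let $Y$ be a finitely presented $(R_1,R_2)$-bimodule. Then
$$P:=\Mat_m(Y) \rtimes \big(\St_m(R_1) \times \St_m(R_2)\big), \qquad (g_1,g_2)\cdot v=g_1vg_2^{-1},$$
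is finitely presented and has property \textup{(T)}.
\end{lma}

\begin{proof}
The ring $R=\left(\begin{smallmatrix} R_1&Y\\0&R_2\end{smallmatrix}\right)$ is the tensor ring of $Y$ over $R_1 \times R_2$, so it is finitely presented. An element $g \in \St_m(R)$ has images $g_1 \in \St_m(R_1)$ and $g_2 \in \St_m(R_2)$, and its matrix has an upper right block $v \in \Mat_m(Y)$. The formula $\psi(g)=(vg_2^{-1},g_1,g_2)$ defines a homomorphism $\psi:\St_m(R) \to P$. Its image contains both Steinberg groups and all matrices with zero diagonal, and these generate $P$. Hence $P$ is finitely generated and has property (T).

For $I,J \subset \{1,\ldots,m\}$ of size at least $3$, consider the finitely generated group
$$P(I,J):=\Mat_{I \times J}(Y) \rtimes \big(\St_I(R_1) \times \St_J(R_2)\big).$$
It is generated by the Steinberg generators $x_{ii'}(r_1)$ and $x'_{jj'}(r_2)$ together with the matrices $z_{ij}(y)$ having the single entry $y$ in position $(i,j)$. A presentation is given by the Steinberg relations, the commutation of the $x$ with the $x'$, the additivity and commutation of the $z$, and the action of each $x$ and $x'$ on each $z$. Every relation involves at most four row indices and at most four column indices. Moreover the subsets of size $3$ or $4$ which contain a given set of at most two indices form a connected family under inclusion. Therefore $P$ is the colimit of the finite diagram formed by the groups $P(I,J)$ with $\#I,\#J \in \{3,4\}$.

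For such $I,J$ the map $P(I,J) \to P$ factors through a finitely presented group. To see this, choose a permutation $\theta$ of $\{1,\ldots,m\}$ with $\theta(J) \cap I=\emptyset$. By disjointness and the Steinberg relations,
$$x_{ii'}(r_1) \mapsto x_{ii'}(r_1), \qquad x'_{jj'}(r_2) \mapsto x_{\theta j,\theta j'}(r_2), \qquad z_{ij}(y) \mapsto x_{i,\theta j}(y)$$
defines a homomorphism $P(I,J) \to \St_m(R)$. Following it by $\psi$, and then by the automorphism of $P$ which relabels column indices by $\theta^{-1}$, gives the natural map.

Now write $P$ as a direct limit of finitely presented groups $P_1 \to P_2 \to \cdots$. By the previous paragraph, each map $P(I,J) \to P$ in the diagram lifts to $P_k$ for large $k$. The groups $P(I,J)$ are finitely generated, so these lifts become compatible after increasing $k$. They then define a section of $P_k \to P$. Thus $P$ is a retract of a finitely presented group, and so is finitely presented.
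\end{proof}

\section{Growth estimates}

In this section we fix $G$, $S$ and an infinite subgroup $\Lambda \leq G$ with property (T). For $H \leq G$, let $O(H) \subset H\backslash G$ denote the union of the finite $\Lambda$-orbits. Thus $Hg \in O(H)$ if and only if $g^{-1}Hg$ contains a finite index subgroup of $\Lambda$.

Our first estimate shows that geodesics which keep away from $O(H)$ are exponentially rare, uniformly in $H$. Given $r \in \N$, let $Z(H)$ be the $r$-neighbourhood of $O(H)$. For $n \geq 1$ and $x,y \in H\backslash G$, let $E^H_n(x,y)$ be the number of $g \in G$ with $|g|=n$ such that some geodesic word for $g$ labels a path from $x$ to $y$ with no interior vertex in $Z(H)$.

\begin{prop} \label{avoid}
There exist $r \in \N$, $a \in (0,\omega_G)$ and $C_0>0$ such that
$$\|E_n^H\| \leq C_0e^{an} \qquad \textnormal{for all } H \leq G \textnormal{ and } n \geq 1.$$
In particular, if $\omega(H)>a$ then a conjugate of $H$ contains a finite index subgroup of $\Lambda$.
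\end{prop}

\begin{proof}
Let $X$ be the disjoint union of the graphs $H\backslash G$ over all subgroups $H$, and let $O \subset X$ be the union of the sets $O(H)$. Let $\Pi_j$ be the projection of $\ell^2(X)$ onto the functions vanishing on the $j$-neighbourhood of $O$. Let $A_n$ be the symmetric matrix $A_n(x,y)=\#\{g : |g|=n,\ xg=y\}$.

Take the ultrapower of $\ell^2(X)$ along a non-principal ultrafilter on $\N$. Consider the bounded sequences $(\xi_j)$ for which there is $c$ with $\xi_j=\Pi_{j-c}\xi_j$ for all $j>c$. They define a $G$-invariant sublattice of the ultrapower. Its closure is a Hilbert lattice carrying a positive unitary representation $\rho$ of $G$.

The $\Lambda$-invariant vectors in $\ell^2(X)$ are supported on $O$. Hence $\xi_j$ satisfies the inequality in (\ref{kazhdan}) for all $j>c$. This inequality passes to the ultralimit and to the closure, so $\rho$ has no almost invariant vectors. By Theorem \ref{cdst}(ii), $\|\sum_{|g|=n}\rho(g)\| \leq Ce^{sn}$ for some $s<\omega_G$ and $C>0$. Fix $a$ with $\max\{s,0\}<a<\omega_G$, and then $n_0 \geq 1$ such that
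$$\Big\|\sum_{|g|=n_0}\rho(g)\Big\|<e^{an_0}.$$
There must be $r$ with $\|A_{n_0}\Pi_r\| \leq e^{an_0}$. Otherwise we could choose unit vectors $\xi_j=\Pi_j\xi_j$ with $\|A_{n_0}\xi_j\|>e^{an_0}$ for every $j$, contradicting the last display.

Use this $r$ to define $Z(H)$, and write $n=1+kn_0+l$ with $0 \leq l<n_0$. Cutting a geodesic word into pieces of lengths $1,n_0,\ldots,n_0,l$ shows that on $H\backslash G$ we have, entrywise,
$$E_n^H \leq A_1(\Pi_rA_{n_0})^kA_l.$$
Since $\|\Pi_rA_{n_0}\|=\|A_{n_0}\Pi_r\|$, the bound follows. Finally, if $O(H)$ is empty then $E_n^H(H,H)$ counts all elements of $H$ of length $n$, so $\omega(H) \leq a$.
\end{proof}

We keep these values of $r$, $a$ and $C_0$ from now on. The next lemma is our version of the upper pressure estimate \cite[Lemma 3.3]{jurga}. As in that proof, we sort words according to where the new pieces occur. Here the new pieces are long excursions from a finite set, which are a familiar tool in the study of strong positive recurrence \cite{st,cdst}. It is essential that $L$ does not depend on $H''$.

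\begin{lma} \label{small change}
Suppose that $O(H)$ is finite and non-empty, and let $s>\max\{\omega(H),a\}$. There is $L \in \N$, depending only on $H$ and $s$, with the following property. Let $H''$ be a finite index subgroup of $H$, let $H'' \leq H' \leq G$, and let $p:H''\backslash G \to H'\backslash G$ be the natural map. If $p(O(H''))=O(H')$ and $p$ is injective on the $L$-neighbourhood of $O(H'')$, then $\omega(H') \leq s$.
\end{lma}

\begin{proof}
The set $Z(H)$ is finite. For $x \in Z(H)$, the set $\{g : xg \in Z(H)\}$ is a finite union of sets of the form $u^{-1}Hu'$. Therefore
$$C_1:=\max_{x \in Z(H)} \sum_{g\,:\,xg \in Z(H)} e^{-s|g|}<\infty.$$
Choose $\ell$ such that $\epsilon:=C_0\sum_{n>\ell}e^{(a-s)n}<1/C_1$, and put $L=\ell+r$.

By hypothesis $p$ restricts to a bijection $Z(H'') \to Z(H')$. For $x,y \in Z(H'')$ define
$$\mathsf{P}(x,y):=\sum_{g\,:\,xg=y}e^{-s|g|}, \qquad \mathsf{E}(x,y):=\sum_{n>\ell}e^{-sn}E_n^{H'}(p(x),p(y)).$$
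Proposition \ref{avoid} gives $\|\mathsf{E}\| \leq \epsilon$. As $H''$ has finite index in $H$, the set $Z(H'')$ is the full preimage of $Z(H)$. So the symmetric matrix $\mathsf{P}$ has row sums at most $C_1$, and $\|\mathsf{P}\| \leq C_1$.

Fix $x \in Z(H'')$. For each $g$ in the stabiliser of $p(x)$ choose a geodesic word. It labels a loop at $p(x)$, which we cut into excursions at its visits to $Z(H')$. This gives a factorisation
$$g=g_0w_1g_1 \cdots w_kg_k$$
in which lengths add. Here $w_1,\ldots,w_k$ are the excursions of length greater than $\ell$, and each $g_i$ is a possibly empty product of excursions of length at most $\ell$.

Consider an excursion of length at most $\ell$ from $p(y)$ to $p(y')$, where $y,y' \in Z(H'')$. Its lift starting at $y$ stays in the $L$-neighbourhood of $O(H'')$, so by injectivity it ends at $y'$. Hence each $g_i$ is counted by the appropriate entry of $\mathsf{P}$, while each $w_i$ is counted by the appropriate entry of $\mathsf{E}$. We obtain
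$$\sum_{g\,:\,p(x)g=p(x)}e^{-s|g|} \leq \sum_{k=0}^\infty \big(\mathsf{P}(\mathsf{E}\mathsf{P})^k\big)(x,x) \leq \frac{C_1}{1-C_1\epsilon}<\infty.$$
The stabiliser of $p(x)$ is conjugate to $H'$, so $\omega(H') \leq s$.
\end{proof}

We also need to know that the growth rate really does increase.

\begin{lma} \label{strict}
Let $H \leq K \leq G$, where $H$ has infinite index in $K$ and $K$ contains a finite index subgroup $\Lambda_0$ of $\Lambda$. If $O(H)$ and $O(K)$ are finite and $\omega(K)>a$, then $\omega(H)<\omega(K)$.
\end{lma}

\begin{proof}
Let $\mathcal{C}$ be a closed ball about $1$ in the Cayley graph whose image in $K\backslash G$ contains the finite set $Z(K)$. Let $\gamma \in K_{\mathcal{C}}$ and take a geodesic as in the definition of $K_{\mathcal{C}}$. After removing initial and final segments of bounded length, it avoids $K\mathcal{C}$. So, with finitely many exceptions, $\gamma=ugu'$ where $|u|$ and $|u'|$ are bounded and $g$ is counted by $E^K_{|g|}(Ku,Ku'^{-1})$. Proposition \ref{avoid} gives $\omega(K_{\mathcal{C}}) \leq a<\omega(K)$. Thus $K$ is strongly positively recurrent.

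By Theorem \ref{cdst}(i) it remains to show that $H$ is not co-amenable in $K$. Suppose that $(\xi_j)$ is a sequence of almost invariant unit vectors in $\ell^2(H\backslash K)$. Since $\Lambda_0$ has property (T), the distance from $\xi_j$ to the space of $\Lambda_0$-invariant vectors tends to $0$. That space is finite dimensional, because its elements are supported on $O(H)$. So a subsequence of $(\xi_j)$ converges to a $K$-invariant unit vector. This is impossible as $H\backslash K$ is infinite.
\end{proof}

\section{Countability of the top of the spectrum}

We construct the two groups simultaneously. Let $\F$ be the field with two elements. For $A=\F$ or $A=\F[t]$, let $J_A$ be Jacobson's algebra \cite{jacobson}, that is, the $A$-algebra with generators $u,w$ and the single relation $uw=1$. The right module $Y_A:=J_A/wJ_A$ is free over $A$ with basis $1,u,u^2,\ldots$. The element
$$e_{pq}:=w^p(1-wu)u^q \qquad (p,q \geq 0)$$
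sends the basis vector $u^p$ to $u^q$ and kills the others. Putting $\Omega=\{1,\ldots,m\} \times \{0,1,2,\ldots\}$, we identify the module of row vectors $Y_A^m$ with $\bigoplus_\Omega A$. We consider two sets of data:
$$
\begin{array}{lllll}
\textnormal{Case I:} & A=\F, & M=\F[t^{\pm1}]^m, & M_0=\F[t]^m, & D=\St_m(\F[t]) \times \St_m(J_A);\\[1mm]
\textnormal{Case II:} & A=\F[t], & M=\F[t^{\pm1}], & M_0=\F[t], & D=\St_m(J_A).
\end{array}
$$
In both cases let
$$V:=M \otimes_A Y_A^m=\bigoplus\nolimits_\Omega M.$$
The group $\St_m(J_A)$ acts on the second tensor factor, through right multiplication by inverses. In Case I the group $\St_m(\F[t])$ acts on the first factor. For a subgroup $W \leq M$ write $V_W=\bigoplus_\Omega W$, and put $V_0=V_{M_0}$. The action of $D$ commutes with multiplication by $t$ and preserves $t^nV_0$ for every $n \in \Z$.

Let $T=\{(n_1,n_2,n_3) \in \Z^3 : n_1+n_2+n_3=0\}$ act on $V^3$, multiplying the $i$th component by $t^{n_i}$. Define
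$$Q:=V^3 \rtimes (D^3 \times T), \qquad \Gamma:=V_0^3 \rtimes D^3 \leq Q.$$

\begin{lma} \label{Qfp}
$Q$ is finitely presented and $\Gamma$ has property \textup{(T)}.
\end{lma}

\begin{proof}
We claim that $V_0 \rtimes D$ is finitely presented and has property (T). In Case I this is Lemma \ref{fp} with $R_1=\F[t]$, $R_2=J_A$ and $Y=\F[t] \otimes_\F Y_A$. In Case II apply that lemma with $R_1=\F$, $R_2=J_A$ and $Y=Y_A$. Since $\St_m(\F)$ is finite, the resulting group contains $V_0^m \rtimes D$ with finite index, and this subgroup retracts onto $V_0 \rtimes D$. This proves the claim, and so $\Gamma$ has property (T).

Let $Q_1=V \rtimes (D \times \Z)$, where $\Z$ acts by powers of $t$. This is the ascending HNN extension of $V_0 \rtimes D$ along $(v,\delta) \mapsto (tv,\delta)$, so it is finitely presented. The group $Q$ is a subgroup of $Q_1^3$ which surjects onto each pair of factors, and Theorem \ref{vsp} applies.
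\end{proof}

Let $\pi:G \to Q$ be given by Theorem \ref{rips}, with kernel $N$. Then $\Lambda:=\pi^{-1}(\Gamma)$ is infinite and has property (T). Fix an \emph{arbitrary} finite symmetric generating set $S$ of $G$, and let $a$ be given by Proposition \ref{avoid}. For $K \leq Q$ we write $\widetilde{K}=\pi^{-1}(K)$, and we identify $\widetilde{K}\backslash G$ with $K\backslash Q$.

Let $\W$ be the set of $A$-submodules $W$ of $M$ such that $M_0 \subset W \subset t^{-d}M_0$ for some $d \geq 0$. Since each $t^{-d}M_0/M_0$ is finite, $\W$ is countable, and each $V_W$ with $W \in \W$ is preserved by a finite index subgroup of $D$. For a triple $\bW=(W_1,W_2,W_3)$ write $V_\bW=V_{W_1} \times V_{W_2} \times V_{W_3}$. We will use the following observation: if $f \in \F[t^{\pm1}]$ has a pole of order $k \geq 1$ at $0$, then
\begin{equation} \label{pole}
f\,\F[t]+\F[t]=t^{-k}\F[t].
\end{equation}

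\begin{lma} \label{modules}
Let $D_0$ be a finite index subgroup of $D$.

\textup{(i)} If $U \leq V^3$ is $D_0^3$-invariant and contains a finite index subgroup of $V_0^3$, then $U=V_\bW$ with $W_1,W_2,W_3 \in \W \cup \{M\}$.

\textup{(ii)} If $\bW \in \W^3$, $v \in V^3$ and $\delta v-v \in V_\bW$ for all $\delta \in D_0^3$, then $v \in V_\bW$.
\end{lma}

\begin{proof}
In a finite ring, $uw=1$ implies $wu=1$. So every ideal of finite index in $J_A$ contains $1-wu$. By Lemma \ref{ideal}, $D_0$ contains $x_{ij}(ce_{pq})$ for all $i \neq j$, all $p,q \geq 0$ and all $c \in A$. This element acts on $V$ as $1+c\,\Theta_{\alpha\beta}$, where $\alpha=(i,p)$, $\beta=(j,q)$, and $\Theta_{\alpha\beta}$ moves the $\alpha$-coordinate to position $\beta$ and puts zeros elsewhere. Taking $c=1$ and acting on one component of $V^3$ at a time gives (ii).

In (i), the subgroup $U$ is preserved by each operator which applies such a $c\,\Theta_{\alpha\beta}$ to one component and kills the other two. By composing these operators, the same holds for all $\alpha,\beta \in \Omega$. Hence $U=V_\bW$ for some $A$-submodules $W_1,W_2,W_3$ of $M$. Each of them contains $M_0$, because $\Omega$ is infinite and $U \cap V_0^3$ has finite index in $V_0^3$.

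Suppose that $W=W_k$ is not in $\W$, so that its elements have poles of unbounded order. In Case II, (\ref{pole}) gives $W=M$. In Case I, Lemma \ref{ideal} provides $f \in \F[t] \setminus \{0\}$ such that $W$ is preserved by all $x_{ij}(c)$ with $c \in f\F[t]$. Let $\mathbf{e}_1,\ldots,\mathbf{e}_m$ be the standard basis of $M$. If $y=(y_1,\ldots,y_m) \in W$, then $W$ contains $(x_{ij}(c)-1)y=cy_j\mathbf{e}_i$ for $i \neq j$. Repeating this step shows that $W$ contains $f^2y_j\F[t]\,\mathbf{e}_l$ for all $j$ and $l$. The elements $f^2y_j$ have poles of unbounded order, so again (\ref{pole}) gives $W=M$.
\end{proof}

Let $\bW \in \W^3$ and let $D'$ be a finite index subgroup of $D^3$ which preserves $V_\bW$. Put
$$K(\bW,D'):=V_\bW \rtimes D', \qquad T_\bW:=\{(n_1,n_2,n_3) \in T : t^{n_i}M_0 \subset W_i \textnormal{ for } i=1,2,3\}.$$
The set $T_\bW$ is finite, since the $n_i$ are bounded below and sum to zero. We write $\omega_\bW$ for the growth rate of $\pi^{-1}(K(\bW,D'))$, which does not depend on $D'$. We abbreviate it to $\omega_d$ when $\bW=(t^{-d}M_0,M_0,M_0)$.

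\begin{lma} \label{orbits}
If $K=K(\bW,D')$ then $O(\widetilde{K})=\{K\sigma : \sigma \in D^3 \times T_\bW\}$. In particular this set is finite and non-empty.
\end{lma}

\begin{proof}
Let $q=v\delta\tau$ with $v \in V^3$, $\delta \in D^3$ and $\tau \in T$. The coset $Kq$ has a finite $\Gamma$-orbit if and only if $K$ contains a finite index subgroup of
$$q\Gamma q^{-1}=v\big((\tau V_0^3) \rtimes D^3\big)v^{-1}.$$
This clearly holds if $v \in V_\bW$ and $\tau \in T_\bW$. Conversely, suppose that it holds. Then $V_\bW$ contains a finite index subgroup of $\tau V_0^3$, which forces $\tau \in T_\bW$ because $\Omega$ is infinite. Also $v-\delta'v \in V_\bW$ for all $\delta'$ in a finite index subgroup of $D^3$, so $v \in V_\bW$ by Lemma \ref{modules}(ii).
\end{proof}

We can now list all growth rates greater than $a$.

\begin{prop} \label{top}
We have
$$\Spec(G,S) \cap (a,\omega_G]=\{\omega_\bW : \bW \in \W^3,\ \omega_\bW>a\} \cup \{\omega_G\}.$$
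Moreover $\omega_\bW<\omega_G$ for every $\bW \in \W^3$, and $\omega_d \to \omega_G$ as $d \to \infty$.
\end{prop}

\begin{proof}
The inequality $\omega_\bW<\omega_G$ follows from Lemma \ref{orbits} and Lemma \ref{strict}, with $G$ as the larger group.

Next let $K_\infty=(V \times V_0 \times V_0) \rtimes D^3$. The cosets $K_\infty\tau$, where $\tau=(n_1,n_2,n_3) \in T$ and $n_2,n_3 \geq 0$, are distinct and are fixed by $\Gamma$. Since $\Gamma$ and $T$ generate $Q$, the sets $\{K_\infty\tau : 0 \leq n_2,n_3 \leq k\}$ form a F\o lner sequence in $K_\infty\backslash Q$. So $\omega(\widetilde{K}_\infty)=\omega_G$ by Theorem \ref{cdst}(i). The group $K_\infty$ is the increasing union of the groups $(t^{-d}V_0 \times V_0 \times V_0) \rtimes D^3$, and Lemma \ref{union} gives $\omega_d \to \omega_G$.

Finally, suppose that $H \leq G$ and $\omega(H)>a$. By Proposition \ref{avoid}, after conjugating we may assume that $H$ contains a finite index subgroup of $\Lambda$. Then $[HN:H]=[N:N \cap H]$ is finite, so $\omega(H)=\omega(\widetilde{K})$ where $K=\pi(H)$. The group $K$ contains a finite index subgroup of $\Gamma$, and in particular contains $D_0^3$ for some finite index subgroup $D_0 \leq D$. By Lemma \ref{modules}(i), $K \cap V^3=V_\bW$ with each $W_i \in \W \cup \{M\}$. There are two possibilities.

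\emph{(a) Some $W_i$ equals $M$.} If $i=1$ then $K$ contains a finite index subgroup of $K_\infty$, so $\omega(H)=\omega_G$. The same argument with the coordinates permuted applies for $i=2,3$.

\emph{(b) $\bW \in \W^3$.} Let $d_i$ be the least integer with $V_{W_i} \subset t^{-d_i}V_0$. Any element $v\delta\tau \in K$ normalises $V_\bW$. If $\tau=(n_1,n_2,n_3)$, then conjugation by this element changes $d_i$ to $d_i-n_i$, so $\tau=0$. Thus $K \leq V^3 \rtimes D^3$. It follows that $K(\bW,D_0^3)$ has finite index in $K$, and $\omega(H)=\omega_\bW$.
\end{proof}

\section{Non-compact growth spectra and isolated points}

\subsection{Example of a non-compact growth spectrum}

Here we work in Case I. Then $\W$ consists of all subgroups of $M$ which contain $M_0$ with finite index, so we are free to add a single vector with a pole of very high order.

\begin{lma} \label{crucial}
Let $\bW \in \W^3$ satisfy $\omega_\bW>a$, and put
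$$\bW^k:=(W_1+\F t^{-k}\mathbf{e}_1,\ W_2,\ W_3).$$
Then $\omega_{\bW^k}>\omega_\bW$ for all large $k$, and $\omega_{\bW^k} \to \omega_\bW$ as $k \to \infty$.
\end{lma}

\begin{proof}
Fix $d$ such that $W_i \subset t^{-d}M_0$ for all $i$, and take $k>d$. Write $W_1^k=W_1+\F t^{-k}\mathbf{e}_1$ and note that
\begin{equation} \label{agree}
W_1^k \cap t^{-(k-1)}M_0=W_1.
\end{equation}
Fix a finite index subgroup $D' \leq D^3$ preserving $V_\bW$, and let $D_k \leq D'$ be a finite index subgroup which also preserves $V_{\bW^k}$. Put
$$K=K(\bW,D'), \qquad K''=K(\bW,D_k), \qquad K'=K(\bW^k,D_k).$$
The group $K$ does not depend on $k$, and $K''$ has finite index in it. On the other hand $K''$ has infinite index in $K'$, because $\Omega$ is infinite. Lemmas \ref{strict} and \ref{orbits} therefore give $\omega_{\bW^k}>\omega_\bW$.

Now let $s>\omega_\bW$, and let $L$ be given by Lemma \ref{small change} for $\widetilde{K}$ and $s$. We check that $p:K''\backslash Q \to K'\backslash Q$ satisfies the two hypotheses of that lemma when $k$ is large.

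Suppose that $t^nM_0 \subset W_1^k$. Looking at second coordinates we see that $n \geq -d$, so $t^nM_0 \subset W_1$ by (\ref{agree}). Hence $T_{\bW^k}=T_\bW$, and Lemma \ref{orbits} shows that $p(O(\widetilde{K}''))=O(\widetilde{K}')$.

Next take two points $K''\sigma\pi(g)$ and $K''\sigma'\pi(g')$ in the $L$-neighbourhood of $O(\widetilde{K}'')$. Here $\sigma,\sigma' \in D^3 \times T_\bW$ and $|g|,|g'| \leq L$. If they have the same image under $p$, then
$$q:=\sigma\,\pi(gg'^{-1})\,\sigma'^{-1} \in K'.$$
The $V^3$-component of $q$ is $\sigma v$, where $v$ is the $V^3$-component of $\pi(gg'^{-1})$. There are finitely many possibilities for $v$, the set $T_\bW$ is finite, and $D$ preserves each $t^nV_0$. So $\sigma v \in t^{-d'}V_0^3$ for some $d'$ which depends only on $L$ and $\bW$. If $k>d'$, then (\ref{agree}) gives $\sigma v \in V_\bW$. Hence $q \in K''$ and the two points coincide.

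Lemma \ref{small change} now gives $\omega_{\bW^k} \leq s$ for all large $k$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{main}.} Let $G$ be the group constructed in Case I, let $S$ be any finite symmetric generating set, and put $\Sigma=\Spec(G,S) \cap (a,\omega_G]$. By Proposition \ref{top}, $\Sigma$ is countable and $\omega_G$ is not isolated in it. Every other point of $\Sigma$ has the form $\omega_\bW$, and is not isolated by Lemma \ref{crucial}. By Sierpi\'nski's theorem $\Sigma$ is homeomorphic to $\mathbb{Q}$. If $\Spec(G,S)$ were closed then its relatively open subset $\Sigma$ would be locally compact, which $\mathbb{Q}$ is not. \qed

\begin{rem}
The drop described in the introduction can be seen directly. Apply Lemma \ref{crucial} repeatedly, with $k_1<k_2<\cdots$. The growth rates increase and all exceed $a$. In the limit the first component becomes $W_\infty=W_1+\sum_j\F t^{-k_j}\mathbf{e}_1$, which is neither in $\W$ nor equal to $M$. By Lemma \ref{modules}, the stabiliser $D_\infty$ of $V_{W_\infty} \times V_{W_2} \times V_{W_3}$ has infinite index in $D^3$. By Proposition \ref{avoid}, the preimage of $(V_{W_\infty} \times V_{W_2} \times V_{W_3}) \rtimes D_\infty$ therefore has growth rate at most $a$.
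\end{rem}

\subsection{Example of a growth spectrum with infinitely many isolated points}

Here we work in Case II. The members of $\W$ are now $\F[t]$-modules, so the small enlargements of Lemma \ref{crucial} are no longer available.

\vspace{2mm}

\noindent \emph{Proof of Theorem \ref{isol}.} Let $G$ be the group constructed in Case II and let $S$ be any finite symmetric generating set. By (\ref{pole}), $\W=\{t^{-d}M_0 : d \geq 0\}$. Let $\bW=(t^{-d_1}M_0,t^{-d_2}M_0,t^{-d_3}M_0)$. Conjugating $K(\bW,D^3)$ by $(-d_2-d_3,d_2,d_3) \in T$ shows that $\omega_\bW=\omega_{d_1+d_2+d_3}$. Proposition \ref{top} therefore gives
$$\Spec(G,S) \cap (a,\omega_G)=\{\omega_d : d \geq 0,\ \omega_d>a\}.$$
The sequence $(\omega_d)$ is non-decreasing and converges to $\omega_G$. By Lemmas \ref{strict} and \ref{orbits} it is strictly increasing once it exceeds $a$. Its terms are growth rates of subgroups of infinite index, so $G$ has no growth gap. \qed

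\begin{rem}
Both examples depend on an infinite subgroup with property \textup{(T)}. We do not know whether the growth spectrum is closed for every hyperbolic group without such a subgroup.
\end{rem}

\end{document}
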